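\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Col}{Col}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\seqs}{{}^{<\kappa}\kappa}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\WW}{\mathbb W}
\newcommand{\UU}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}

\title{Universality and isomorphism for generalized Choquet spaces}
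\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. We construct a strong $\kappa$-Choquet space of weight $\leq\kappa$ such that every nonempty space of this kind is both a continuous open image of it and a closed subspace of it. This removes the additivity hypothesis from the open surjection theorem of Coskey and Schlicht, and answers their question about universal spaces. We show that the two properties cannot be merged: no space of weight $\leq\kappa$ has all of these spaces as retracts. We then turn to their Kuratowski-type theorem. We show that its classical form, in which cardinality is a complete invariant for $\kappa$-Borel isomorphism, can be forced without large cardinals and with any admissible value $2^\kappa>\kappa^+$. Finally, when $2^\kappa$ is regular, the number of $\kappa$-Borel isomorphism types of size $>\kappa$ can be any cardinal between $2$ and $2^\kappa$.
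\end{abstract}

\maketitle

\section{Introduction}

Three theorems allow one to study all Polish spaces by studying a few of them. Every nonempty Polish space is a continuous open image of ${}^\omega\omega$. Every Polish space is homeomorphic to a closed subspace of $\mathbb R^\omega$. And by Kuratowski's theorem, two Polish spaces are Borel isomorphic exactly when they have the same cardinality. All three can be found in \cite{kechris}.

In generalized descriptive set theory, $\omega$ is replaced by an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$. Coskey and Schlicht \cite{cs} proposed that the role of Polish spaces be taken by the \emph{strong $\kappa$-Choquet spaces} of weight $\leq\kappa$, which are defined by a game of length $\kappa$. They proved versions of the first and third theorems under additional hypotheses, and left the second as a question.

Specifically, they showed that each nonempty such space $X$ is a continuous image of $\kk$, and that the map can be made open if $X$ is \emph{$\kappa$-additive}, meaning that intersections of fewer than $\kappa$ open sets are open \cite[Theorem~3.5]{cs}. They showed that two such spaces of size $>\kappa$ are $\kappa$-Borel isomorphic if both are $\kappa$-perfect, or if the closed subsets of $\kk$ have the perfect set property \cite[Corollary~3.7]{cs}. The latter hypothesis is obtained by collapsing an inaccessible cardinal. And they asked whether one strong $\kappa$-Choquet space of weight $\leq\kappa$ contains a closed copy of all the others \cite[Question~3.9]{cs}.

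The theory was taken considerably further by Agostini, Motto Ros and Schlicht \cite{ams}. They introduced the wider class of \emph{fair} spaces, and showed that its $\kappa$-additive members are, up to homeomorphism, just the closed subsets of $\kk$. This settles the universality problem in the $\kappa$-additive case. They also showed that up to $\kappa$-Borel isomorphism, both classes consist of the $\kappa$-Borel subsets of $\kk$. Closed sets without perfect subsets, which are the obstruction to Kuratowski's theorem, have since been studied in \cite{acmp,chapman}. Additivity is a severe restriction, however. It forces a space to be zero-dimensional, and it excludes every infinite compact space.

In this article we prove the first two classical theorems at $\kappa$ with no additional hypothesis. There is a strong $\kappa$-Choquet space $\UU$ of weight $\leq\kappa$ such that every nonempty strong $\kappa$-Choquet space of weight $\leq\kappa$ is a continuous open image of $\UU$ and is homeomorphic to a closed subspace of $\UU$. Moreover the closed subspaces of $\UU$ are exactly the fair spaces (Theorem~\ref{thm:universal}). The natural common strengthening would make every such space a retract of $\UU$. We refute this in ZFC for every choice of $\UU$ (Theorem~\ref{thm:retract}).

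The third classical theorem is not provable at $\kappa$ in ZFC, but we show that it can always be forced. Given any $\lambda=\lambda^\kappa>2^\kappa$, there is a cardinal-preserving extension in which $2^\kappa=\lambda$ and any two strong $\kappa$-Choquet spaces of weight $\leq\kappa$ and of equal cardinality are $\kappa$-Borel isomorphic (Theorem~\ref{thm:kuratowski}). No large cardinal is used, and the perfect set property fails in the extension. We deduce that the number of isomorphism types of size $>\kappa$ obeys no dichotomy, even when $2^\kappa=\kappa^+$ (Corollary~\ref{cor:number}).

The paper is arranged as follows. The second section recalls the games and shows that fair spaces are absolute $G_\delta$ sets. In the third section we coarsen the topology of $\kk$ so that it maps openly onto every strong $\kappa$-Choquet space. The fourth section treats closed embeddings and the fifth treats retracts. The last section, which is independent of the preceding three, contains the results on $\kappa$-Borel isomorphism.

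\section{Choquet games and $G_\delta$ sets}

In this section we fix our terminology and describe how a strategy is converted into a tree of open sets. The following conventions hold throughout.
\begin{itemize}
\item $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular it is regular.
\item A \emph{space} is a regular Hausdorff topological space of weight $\leq\kappa$.
\item A set is $G_\delta$ if it is an intersection of $\kappa$ open sets, and $F_\sigma$ if it is a union of $\kappa$ closed sets.
\end{itemize}
The $\kappa$-Borel sets are generated from the open sets by complements and unions of size $\kappa$. The space $\kk$ carries the \emph{bounded topology}, with basic sets $N_t=\{b\in\kk\mid t\subseteq b\}$ for $t\in\seqs$. Its closed subsets are the sets $[T]$ of branches of length $\kappa$ through trees $T\subseteq\seqs$. Numbered references to \cite{cs} are to the arXiv version.

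\begin{defn}[\cite{cs,ams}]
The \emph{strong $\kappa$-Choquet game} on $X$ has $\kappa$ rounds. The \emph{position} before round $\alpha$ is $P_\alpha=X\cap\bigcap_{\beta<\alpha}V_\beta$. In round $\alpha$, player~I plays a relatively open set $U_\alpha\subseteq P_\alpha$ and a point $x_\alpha\in U_\alpha$. Player~II answers with a relatively open set $V_\alpha\subseteq U_\alpha$ containing $x_\alpha$. The game stops if the position becomes empty.

The space $X$ is \emph{strong $\kappa$-Choquet} if II has a strategy which ensures that $P_\alpha\neq\emptyset$ for all limits $\alpha\leq\kappa$. It is \emph{fair} if II has a strategy which ensures that $P_\kappa\neq\emptyset$ whenever all $\kappa$ rounds are played.
\end{defn}

Every strong $\kappa$-Choquet space is fair. We will use the following results as black boxes.

\begin{fact}[\cite{ams}]\label{fact:ams}
\leavevmode
\begin{enumerate}
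\item Every closed subspace of a fair space is fair.
\item Up to $\kappa$-Borel isomorphism, the following classes coincide: the strong $\kappa$-Choquet spaces, the fair spaces, the closed subsets of $\kk$, and the $\kappa$-Borel subsets of $\kk$.
\end{enumerate}
\end{fact}

We also need that a product of two strong $\kappa$-Choquet spaces is strong $\kappa$-Choquet. For this, II shrinks each move of I to a relatively open rectangle around his point, and answers in each factor according to her strategy there. Every position is then the product of two nonempty positions.

Given a nonempty space $Y$, fix a base of size $\leq\kappa$. Let $(B_\alpha,C_\alpha)_{\alpha<\kappa}$ list, possibly with repetitions, the pairs of basic sets with $\overline{B_\alpha}\subseteq C_\alpha$. Say that an open set $O$ \emph{decides} $\alpha$ if $O\subseteq C_\alpha$ or $O\cap B_\alpha=\emptyset$. Each point has a neighborhood which decides $\alpha$, namely $C_\alpha$ or $Y\smallsetminus\overline{B_\alpha}$. The next two lemmas isolate the mechanism of \cite[\S3]{cs}.

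\begin{lem}\label{lem:decide}
Suppose that $O_\alpha$ decides $\alpha$ for each $\alpha<\kappa$, and that $y\in\bigcap_\alpha O_\alpha$. Then the sets $O_\alpha$ form a neighborhood base at $y$. In particular $\bigcap_\alpha O_\alpha=\{y\}$.
\end{lem}

\begin{proof}
Given a basic set $C\ni y$, regularity provides $\alpha$ with $y\in B_\alpha$ and $C_\alpha=C$. Since $O_\alpha$ meets $B_\alpha$, we have $O_\alpha\subseteq C$.
\end{proof}

If $\sigma$ is a strategy for II, then a \emph{$\sigma$-run} is a sequence of completed rounds in which II follows $\sigma$.

\begin{lem}\label{lem:ext}
Let $X\subseteq Y$, let $\sigma$ be a strategy for II on $X$, and let $r$ be a $\sigma$-run of length $\alpha<\kappa$ with position $P$. Suppose that $G\subseteq Y$ is open and meets $P$. Then there are $\sigma$-runs $r_i$ of length $\alpha+1$ extending $r$, and open sets $O_i\subseteq G$, for $i<\kappa$, such that:
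\begin{enumerate}
\item $O_i$ decides $\alpha$, and the position of $r_i$ is $P\cap O_i$;
\item $\bigcup_{i<\kappa}(P\cap O_i)=P\cap G$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in P\cap G$, choose an open $O\subseteq G$ which contains $x$ and decides $\alpha$, and let I play $(P\cap O,x)$. The answer of $\sigma$ has the form $P\cap O_x$, where $O_x\subseteq O$ is open and contains $x$. Since $Y$ has weight $\leq\kappa$, at most $\kappa$ of the sets $O_x$ suffice to cover $P\cap G$. Enumerate these and the corresponding runs, with repetitions if necessary.
\end{proof}

We fix one such choice for each pair $(r,G)$, and write $\Ext(r,G,i)=(r_i,O_i)$.

The next result is known for $\kappa$-additive spaces \cite{ams}. Its proof is a transfinite version of a familiar argument for second countable spaces (compare \cite{debrecht}).

\begin{prop}\label{prop:gdelta}
If $X$ is a fair subspace of a space $Y$, then $X$ is $G_\delta$ in $Y$.
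\end{prop}

\begin{proof}
Assume that $X\neq\emptyset$, and let $\sigma$ witness that $X$ is fair. We define a tree $T\subseteq\seqs$, $\sigma$-runs $r_t$ with positions $P_t$ for $t\in T$, and open sets $O_t\subseteq Y$ for $t\in T$ of successor length. Begin with the empty run. If $t\in T$ and $P_t\neq\emptyset$, put each $t\cat i$ into $T$ and let $(r_{t\cat i},O_{t\cat i})=\Ext(r_t,Y,i)$. If $P_t=\emptyset$, then $t$ has no successors. A sequence of limit length belongs to $T$ if its proper initial segments do, and its run is the union of theirs.

Let $Q_t=Y\cap\bigcap_{\alpha<\dom t}O_{t\res(\alpha+1)}$, so that $P_t=X\cap Q_t$. Put
\[
D_t=Q_t\smallsetminus\bigcup\{O_{t\cat i}\mid t\cat i\in T\}.
\]
Each $D_t$ is disjoint from $X$, by Lemma~\ref{lem:ext}(b). Conversely, suppose that $y\in Y$ lies in no $D_t$. Then we can recursively build $b\in[T]$ with $y\in Q_{b\res\alpha}$ for all $\alpha<\kappa$. The run along $b$ lasts $\kappa$ rounds, so its final position contains a point of $X$. By Lemma~\ref{lem:decide} this point is $y$. Thus $Y\smallsetminus X=\bigcup_{t\in T}D_t$.

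By regularity, every open set is $F_\sigma$. By the distributive law and $\kappa^{<\kappa}=\kappa$, an intersection of fewer than $\kappa$ many $F_\sigma$ sets is $F_\sigma$. So each $D_t$ is $F_\sigma$, and since $|T|\leq\kappa$, so is their union.
\end{proof}

\section{Open surjections}

In this section we remove the additivity hypothesis from \cite[Theorem~3.5]{cs}. Continuous open images of $\kappa$-additive spaces are $\kappa$-additive, so the domain cannot be $\kk$ with its usual topology. We will keep the set $\kk$ and coarsen the topology.

The usual surjection sends $N_t$ onto the position of a run coded by $t$. When $t$ is infinite, this position is an infinite intersection of open sets and need not be open. We will therefore enlarge $N_t$ by cones which split off from $t$ at finite levels, and use these to cover \emph{finite} intersections of the sets played along $t$.

A \emph{label} is a triple $(u,E,i)$, where $u\in\seqs$ has infinite length, $E$ is a finite subset of $\dom u$, and $i<\kappa$. There are $\kappa$ labels. As $\kappa$ is regular and uncountable, we can fix an injection $c$ from the labels into $\kappa$ such that
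\[
c(u,E,i)>u(n)\quad\text{for all }n<\omega.
\]

\begin{defn}
For $t\in\seqs$ of infinite length, finite $F\subseteq\dom t$, and $n<\omega$, let $W(t,F,n)$ be the union of $N_t$ and all of the \emph{side cones}
\[
N_{(t\res m)\cat c(u,E,i)},
\]
where $n\leq m<\omega$ and $(u,E,i)$ is a label with $u\supseteq t$ and $E\supseteq F$. Let $\WW$ be the set $\kk$ with the topology generated by the sets $W(t,F,n)$.
\end{defn}

Since $c(u,E,i)>u(m)=t(m)$, each point of the displayed side cone first differs from $t$ at $m$. This gives the following properties.
\begin{itemize}
\item[(W1)] $W(t,F,n)\subseteq N_{t\res n}$, and $W(t,F,n)$ shrinks as $t$, $F$ and $n$ grow.
\item[(W2)] If $s$ has length $m+1<\omega$ and first differs from $t$ at $m$, then $N_s$ is either a side cone of $W(t,F,n)$ or disjoint from $W(t,F,n)$.
\item[(W3)] $W(t,F,n)\cap N_{t\res\omega}=N_t$.
\item[(W4)] If $t\neq t'$ have the same length and $t\res\omega=t'\res\omega$, then $W(t,F,n)$ and $W(t',F',n')$ are disjoint.
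\end{itemize}
For (W4), note that by (W3) a common point would first differ from $t$ and $t'$ at some $m<\omega$. Its value at $m$ would then be $c(u,E,i)$ for some $u$ extending both $t$ and $t'$, which is impossible.

\begin{prop}\label{prop:W}
$\WW$ is a zero-dimensional strong $\kappa$-Choquet space, and its topology is coarser than the bounded topology.
\end{prop}

\begin{proof}
The generating sets are open in the bounded topology, and there are $\kappa$ of them. For $b\in\WW$, the sets $W(t,F,n)$ with $t\subseteq b$ are directed downwards by (W1). Any generating set containing $b$ either is one of them, or contains $b$ in a side cone $N_s$ and therefore includes $W(b\res\omega,\emptyset,\dom s)$. So these sets form a neighborhood base at $b$. It follows from (W1) that $N_s$ is open for finite $s$, and then from (W3) that $\WW$ is $T_1$.

Next, each $W(t,F,n)$ is closed. Indeed, suppose that $b$ lies outside it. If $b$ first differs from $t$ at $m<\omega$, then $N_{b\res(m+1)}$ misses it by (W2). Otherwise $W(b\res\dom t,\emptyset,0)$ misses it by (W4). Hence $\WW$ is zero-dimensional, regular and Hausdorff.

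It remains to describe a strategy for II. In round $k<\omega$ she answers $(U_k,b_k)$ with a set $V_k=W(t_k,F_k,n_k)\subseteq U_k$, where $t_k\subseteq b_k$ and $n_k\geq k$. Then $V_k\subseteq N_{b_k\res k}$, so the sequences $b_k\res k$ increase to some $\eta\in{}^\omega\kappa$, and $P_\omega\subseteq N_\eta$.

We claim that $V_k\cap N_\eta$ is either $N_{t_k}$ or $N_\eta$. If $t_k\res\omega=\eta$, this is (W3). Otherwise let $m$ be the first place where $t_k$ and $\eta$ differ. For large $j$ we have $b_j\in V_k\cap N_{\eta\res(m+1)}$, and so $N_\eta\subseteq V_k$ by (W2).

Thus $P_\omega$ is the intersection of a decreasing sequence of cones, and so it equals $N_u$ for some $u\supseteq\eta$ in $\seqs$. By (W2) and (W3), the topology which $\WW$ induces on $N_\eta$ is the bounded topology. From round $\omega$ on, II can therefore play cones $N_{u'}$. The stems of these cones form a chain, so every later position is nonempty.
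\end{proof}

\begin{thm}\label{thm:open}
If $X$ is a nonempty strong $\kappa$-Choquet space, then there is a continuous open surjection $f\colon\WW\to X$.
\end{thm}

\begin{proof}
Let $\sigma$ be a winning strategy for II, and use Lemma~\ref{lem:ext} with $Y=X$. For each $t\in\seqs$ we define a $\sigma$-run $r_t$ of length $\dom t$, with position $P_t$. For $t$ of successor length we also define an open set $O_t$. For finite $E\subseteq\dom u$ we write
\[
O(u,E)=X\cap\bigcap_{\alpha\in E}O_{u\res(\alpha+1)}.
\]
The definition has three clauses.
\begin{itemize}
\item If $t$ is empty or has limit length, then $r_t=\bigcup_{\alpha<\dom t}r_{t\res\alpha}$.
\item If $t=s\cat v$, where $s$ is finite and $v=c(u,E,i)$ for a label with $u\supseteq s$, then $(r_t,O_t)=\Ext(r_s,O(u,E),i)$.
\item If $t=s\cat v$ is any other sequence of successor length, then $(r_t,O_t)=\Ext(r_s,X,v)$.
\end{itemize}

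The second clause refers to the longer sequence $u$, so we must check that the recursion is well-founded. Let $\rk(t)=\sup\{t(n)+1\mid n\in\omega\cap\dom t\}$, and order the sequences lexicographically by $(\rk(t),\dom t)$. Proper initial segments of $t$ precede $t$. In the second clause, $\rk(u)\leq v<\rk(t)$ by the choice of $c$, so $u$ and its initial segments also precede $t$. All positions are nonempty because $\sigma$ is winning. Finally, in the second clause $P_s\cap O(u,E)$ contains $P_u$, so Lemma~\ref{lem:ext} does apply.

By construction, $P_t=X\cap\bigcap_{\alpha<\dom t}O_{t\res(\alpha+1)}$. Whenever $s$ is finite, $u\supseteq s$ is infinite, and $E\subseteq\dom u$ is finite, we have
\begin{equation}\label{eq:cover}
\bigcup_{i<\kappa}P_{s\cat c(u,E,i)}=P_s\cap O(u,E).
\end{equation}
Moreover $P_s=\bigcup_{v<\kappa}P_{s\cat v}$ for every $s$. For infinite $s$ this comes from the third clause, and for finite $s$ it follows from \eqref{eq:cover} with $E=\emptyset$.

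For $b\in\kk$, the run along $b$ has a nonempty final position. By Lemma~\ref{lem:decide} it consists of a single point $f(b)$, and the sets $O_{b\res(\alpha+1)}$ form a neighborhood base at $f(b)$. Given $x\in P_t$, the previous paragraph lets us extend $t$ to some $b$ with $x\in P_{b\res\alpha}$ for all $\alpha$. Hence $f[N_t]=P_t$ for all $t$. In particular $f$ is surjective.

We can now compute the image of a basic open set. By \eqref{eq:cover},
\[
f[W(t,F,n)]=P_t\cup\bigcup\{P_{t\res m}\cap O(u,E)\mid n\leq m<\omega,\ u\supseteq t,\ E\supseteq F\}.
\]
Every term on the right is contained in $P_{t\res n}\cap O(t,F)$, and the term with $m=n$, $u=t$, $E=F$ is equal to it. Therefore
\[
f[W(t,F,n)]=P_{t\res n}\cap O(t,F).
\]
This is a finite intersection of open sets, so $f$ is open. If $t\subseteq b$ is infinite and $\alpha<\dom t$, the same formula gives $f[W(t,\{\alpha\},0)]=O_{b\res(\alpha+1)}$. So $f$ is continuous at $b$.
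\end{proof}

The theorem contains both parts of \cite[Theorem~3.5]{cs}. The map $f$ remains continuous for the finer bounded topology, and if $X$ is $\kappa$-additive then each $f[N_t]=P_t$ is open.

We remark that the converse of Theorem~\ref{thm:open} fails. Identify subsets of $\kappa$ with elements of ${}^\kappa2$, and let $Z$ be the space of pairs $(x,C)$ such that $C\subseteq x$ is club. The sets obtained by fixing $x\cap(\delta+1)$ and $C\cap(\delta+1)$, for some $\delta\in C$, form a base of $Z$. Player~II wins by playing such sets with increasing $\delta$. The projection to the first coordinate maps each of them onto a relatively open subset of the club filter. So the club filter is a continuous open image of $Z$, and hence of $\WW$. But it lacks the $\kappa$-Baire property \cite[Theorem~4.2]{hs}, so it is not $G_\delta$, and by Proposition~\ref{prop:gdelta} it is not even fair. In particular \cite[Proposition~2.7(a)]{cs} does not hold as stated there. We make no use of it.

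\begin{question}
Is there an intrinsic description of the continuous open images of $\WW$?
\end{question}

\section{Closed embeddings}

In this section we answer \cite[Question~3.9]{cs}. If the embeddings are not required to be closed, then the cube $[0,1]^\kappa$ is universal for completely regular spaces, and a universal regular space was constructed by Iliadis \cite{iliadis}. We need a universal regular space which is also strong $\kappa$-Choquet. We obtain one by freely adjoining witnesses to regularity.

Let $L$ be a forest of height $\omega$ with roots $\rho_\xi$ for $\xi<\kappa$, in which the children of each node $t$ are distinct nodes $t_i^+$ and $t_i^-$ for $i<\kappa$. Thus $|L|=\kappa$.

\begin{defn}
Let $R$ be the set of all $x\subseteq L$ such that for every $t\in L$:
\begin{itemize}
\item[(R1)] if $t\in x$, then $t_i^+\in x$ for some $i$;
\item[(R2)] there is no $i$ for which both $t_i^+$ and $t_i^-$ are in $x$;
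\item[(R3)] if $t\notin x$, then $t_i^-\in x$ for all $i$.
\end{itemize}
We give $R$ the topology generated by the sets $R_t=\{x\in R\mid t\in x\}$. Let $R^*=\bigcap_{\xi<\kappa}R_{\rho_\xi}$.
\end{defn}

By (R2) and (R3) we have $R_{t_i^+}\subseteq R\smallsetminus R_{t_i^-}\subseteq R_t$, and by (R1) the sets $R_{t_i^+}$ cover $R_t$. So $R$ is regular. It is clearly $T_0$, hence Hausdorff, and it has weight $\leq\kappa$.

\begin{lem}\label{lem:map}
If $(G_\xi)_{\xi<\kappa}$ are open subsets of a space $Y$, then there is a continuous map $g\colon Y\to R$ with $g^{-1}[R_{\rho_\xi}]=G_\xi$ for all $\xi$. In particular, every space embeds into $R$.
\end{lem}

\begin{proof}
We assign an open set $H_t\subseteq Y$ to each node, starting with $H_{\rho_\xi}=G_\xi$. Given $H_t$, write it as a union of open sets $H_{t_i^+}$, $i<\kappa$, whose closures are contained in $H_t$. Let $H_{t_i^-}$ be the complement of the closure of $H_{t_i^+}$. Then $g(y)=\{t\mid y\in H_t\}$ satisfies (R1)--(R3), and $g^{-1}[R_t]=H_t$. If the $G_\xi$ form a base, then $g$ is an embedding.
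\end{proof}

The next lemma says that $R$ and $R^*$ have no holes which can be reached in fewer than $\kappa$ steps.

\begin{lem}\label{lem:small}
Suppose that $p\subseteq L$ has size $<\kappa$, and that any two elements of $p$ lie in a common point of $R$. Then $p$ is contained in a point of $R^*$.
\end{lem}

\begin{proof}
Every point of $R$ is closed under passing from $t_i^+$ to $t$. So closing $p$ under this operation preserves the hypotheses, and we may assume that $p$ is closed under it. Note that $p$ contains no pair $t_i^+,t_i^-$.

We define $x$ level by level, starting with all of the roots. If $t\in x$, choose $j$ with $t_j^-\notin p$, which is possible since $|p|<\kappa$. The children of $t$ in $x$ are then $t_j^+$ and those which belong to $p$. If $t\notin x$, the children of $t$ in $x$ are the nodes $t_i^-$ for all $i$. Clearly $x\in R^*$.

We check by induction on levels that $p\subseteq x$. Suppose that a child of $t$ is in $p$. If $t\in x$, then this child was put into $x$. If $t\notin x$, then $t\notin p$ by induction. So the child has the form $t_i^-$, and again it was put into $x$.
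\end{proof}

\begin{prop}\label{prop:R}
The spaces $R$ and $R^*$ are nonempty and strong $\kappa$-Choquet.
\end{prop}

\begin{proof}
Let $Z$ be either space. It is nonempty by Lemma~\ref{lem:small} with $p=\emptyset$. For $p\subseteq L$ write $Z[p]=\{x\in Z\mid p\subseteq x\}$. Assign to each round a pair $(t,i)\in L\times\kappa$, in such a way that each pair is assigned to cofinally many rounds.

Player~II builds a continuous increasing sequence of sets $p_\alpha\subseteq L$ of size $<\kappa$, with $p_0=\emptyset$ and $P_\alpha=Z[p_\alpha]$. Suppose that I plays $(U,x)$ in round $\alpha$, and that $(t,i)$ is assigned to this round. Player~II picks a finite $q\subseteq x$ with $Z[p_\alpha\cup q]\subseteq U$. If $t\in x$, she adds to $q$ the node $t$ and some $t_j^+\in x$. Otherwise she adds $t_i^-$, which belongs to $x$ by (R3). She then sets $p_{\alpha+1}=p_\alpha\cup q$ and plays $Z[p_{\alpha+1}]$.

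For every limit $\alpha\leq\kappa$, any two elements of $p_\alpha$ lie in a common point played by I. If $\alpha<\kappa$, then $P_\alpha\neq\emptyset$ by Lemma~\ref{lem:small}.

For $\alpha=\kappa$, we claim that $p_\kappa$ is itself a point of $Z$. We have just seen that it satisfies (R2). It satisfies (R3) because a round assigned to $(t,i)$ adds $t$ or $t_i^-$. It satisfies (R1) because once $t$ has been added, it belongs to every later point played by I, and so a later round assigned to $(t,0)$ adds some $t_j^+$. Finally, if $Z=R^*$ then each root belongs to every point played by I, and is therefore eventually added. Thus $p_\kappa\in P_\kappa$.
\end{proof}

We are now ready to assemble the universal space. Let
\[
\UU=R\times R^*\times\WW.
\]

\begin{thm}\label{thm:universal}
The space $\UU$ is strong $\kappa$-Choquet, and every nonempty strong $\kappa$-Choquet space is both a continuous open image of $\UU$ and homeomorphic to a closed subspace of $\UU$. Moreover, for any space $X$ the following are equivalent:
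\begin{enumerate}
\item $X$ is fair;
\item $X$ is $G_\delta$ in every space into which it is embedded;
\item $X$ is homeomorphic to a closed subspace of $\UU$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:W} and~\ref{prop:R}, $\UU$ is strong $\kappa$-Choquet. The projection $\UU\to\WW$ is a continuous open surjection, so the statement about open images follows from Theorem~\ref{thm:open}. It remains to prove the equivalence. The implication (a)$\to$(b) is Proposition~\ref{prop:gdelta}, and (c)$\to$(a) is Fact~\ref{fact:ams}(a).

(b)$\to$(c) By Lemma~\ref{lem:map} we may assume that $X\subseteq R$. Write $X=\bigcap_{\xi<\kappa}G_\xi$ with each $G_\xi$ open in $R$. Applying Lemma~\ref{lem:map} again, we obtain a continuous map $g\colon R\to R$ with $g^{-1}[R^*]=X$. The graph of $g$ is closed in $R\times R$. Its intersection with $R\times R^*$ is $\{(x,g(x))\mid x\in X\}$, which is homeomorphic to $X$. The product of this set with a single point of $\WW$ is a closed copy of $X$ in $\UU$.
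\end{proof}

In particular, every space embeds into a strong $\kappa$-Choquet space, whether or not it is completely regular. Also, since $\UU$ has at most $2^\kappa$ closed subsets, the upper bound of $2^\kappa$ homeomorphism types in \cite[Corollary~3.6]{cs} extends to all fair spaces.

\section{Retracts}

The embedding and the surjection in Theorem~\ref{thm:universal} are unrelated to one another. In this section we show that this is unavoidable: for no choice of $\UU$ can the embedding always be a section of the surjection. The diagonalization is in the style of Shelah's black box \cite{blackbox}, in which the values of a branch code guesses about a map.

\begin{thm}\label{thm:retract}
For every space $Z$ there is a zero-dimensional strong $\kappa$-Choquet space which is not homeomorphic to a retract of $Z$.
\end{thm}

\begin{proof}
Let $M={}^\omega\kappa$, with the product of the discrete topologies, and write $M_s=\{\nu\in M\mid s\subseteq\nu\}$. For distinct $\eta,\nu\in M$, let $\chi_\eta(\nu)=1$ if $\nu$ has value $0$ at the first place where it differs from $\eta$, and let $\chi_\eta(\nu)=0$ otherwise. The function $\chi_\eta$ is locally constant on $M\smallsetminus\{\eta\}$.

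For $S\subseteq M$, give $2^S$ the usual compact product topology, and let
\[
X_S=\{(\nu,z)\in M\times 2^S\mid z(\eta)=\chi_\eta(\nu)\text{ for all }\eta\in S\smallsetminus\{\nu\}\}.
\]
This is a closed subspace of $M\times2^S$. It is zero-dimensional, and it has weight $\leq\kappa$ since $|S|\leq\kappa^\omega=\kappa$. Let $\pi\colon X_S\to M$ be the projection. The fiber over $\nu$ has two points if $\nu\in S$, and one point otherwise. If $\nu\notin S$ and $\pi(p_n)\to\nu$, then the $p_n$ converge to the point over $\nu$, because each $\chi_\eta$ with $\eta\in S$ is constant near $\nu$.

Each $X_S$ is strong $\kappa$-Choquet. In round $n<\omega$, player~II plays a clopen set $V_n$ contained in $\pi^{-1}[M_s]$ for some $s$ of length $n$. The projections of the points played by I then converge in $M$. So these points lie in a compact subset of $X_S$, and $\bigcap_nV_n$ is nonempty. This intersection lies in a single fiber, so from round $\omega$ on, II can play a singleton.

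We may assume that $Z\neq\emptyset$. Let $(B_v^0,B_v^1)_{2\leq v<\kappa}$ list all pairs of elements of a base for $Z$. Let $S$ be the set of all $\eta\in M$ with values $\geq2$ for which there are points $z_n^0\in B^0_{\eta(n)}$ and $z_n^1\in B^1_{\eta(n)}$ such that $(z^0_n)_{n<\omega}$ and $(z^1_n)_{n<\omega}$ converge to the same point of $Z$.

Suppose that $j\colon X_S\to Z$ and $r\colon Z\to X_S$ are continuous and that $r\circ j$ is the identity. We construct $\eta\in M$ recursively. Given $\eta\res n$, for $e=0,1$ pick $p_n^e\in X_S$ with $\pi(p_n^e)\in M_{(\eta\res n)\cat e}$. By the continuity of $r$, we can choose $\eta(n)\geq2$ such that for $e=0,1$,
\begin{equation}\label{eq:guess}
j(p_n^e)\in B^e_{\eta(n)}\qquad\text{and}\qquad\pi\bigl[r[B^e_{\eta(n)}]\bigr]\subseteq M_{(\eta\res n)\cat e}.
\end{equation}

If $\eta\notin S$, then both sequences $(p_n^e)_{n<\omega}$ converge to the point over $\eta$. But then the points $j(p_n^e)$ witness that $\eta\in S$. So $\eta\in S$, and we may fix witnesses $z_n^e$ with common limit $z$. Both sequences $(r(z_n^e))_{n<\omega}$ converge to $r(z)$. On the other hand, by \eqref{eq:guess} the $\eta$-th coordinate of $r(z_n^0)$ in $2^S$ is always $1$, and that of $r(z_n^1)$ is always $0$. This is a contradiction.
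\end{proof}

\section{Borel isomorphisms}

In this section we show that Kuratowski's theorem can hold at $\kappa$ in exactly its classical form, without the perfectness assumption or the perfect set property required in \cite[Corollary~3.7]{cs}. By Fact~\ref{fact:ams}(b), the results apply equally to fair spaces and to $\kappa$-Borel subsets of $\kk$.

\begin{thm}\label{thm:kuratowski}
Let $\theta=2^\kappa$, and let $\lambda>\theta$ be a cardinal with $\lambda^\kappa=\lambda$. There is a ${<}\kappa$-closed, $\kappa^+$-cc forcing $\PP$ such that in every $\PP$-generic extension:
\begin{enumerate}
\item $2^\kappa=\lambda$;
\item the infinite cardinalities of strong $\kappa$-Choquet spaces are exactly $\lambda$ and the infinite cardinals $\leq\theta$;
\item two strong $\kappa$-Choquet spaces are $\kappa$-Borel isomorphic if and only if they have the same cardinality.
\end{enumerate}
\end{thm}

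Thus, starting from GCH, $2^\kappa$ can be given any value above $\kappa^+$ of cofinality $>\kappa$.

Each step of the forcing turns a given set into an $F_\sigma$ set. Forcings of this kind are well known: see \cite{lms}, and the forcing of Hamkins discussed in \cite[\S6]{acmp}. To keep the closed sets without perfect subsets small, we let each step depend on only $\kappa$ earlier ones, as in Shelah's iterations with restricted memory \cite{memory}. We also need the following standard lemma, whose argument is due to Silver \cite{silver} (see also \cite[\S6]{acmp}).

\begin{lem}\label{lem:silver}
If a ${<}\kappa$-closed forcing adds a new branch to a tree $T\subseteq\seqs$, then in the extension $[T]$ is $\kappa$-Borel isomorphic to $\kk$.
\end{lem}

\begin{proof}
Let $\dot b$ name a new branch. For $s\in{}^{<\kappa}2$ choose conditions $q_s$ and nodes $e(s)\in T$ such that $q_s\Vdash e(s)\subseteq\dot b$, as follows. Since $\dot b$ is forced to be new, $q_s$ has extensions $q_{s\cat0},q_{s\cat1}$ which force incomparable extensions $e(s\cat0),e(s\cat1)$ of $e(s)$ into $\dot b$. At limits, take a lower bound of the conditions and the union of the nodes.

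In the extension, $x\mapsto\bigcup_\alpha e(x\res\alpha)$ is a homeomorphism from ${}^\kappa2$ onto the $G_\delta$ set $\bigcap_{\alpha<\kappa}\bigcup_{s\in{}^\alpha2}N_{e(s)}\subseteq[T]$. Since $\kk$ is homeomorphic to a $G_\delta$ subset of ${}^\kappa2$, the Schr\"oder--Bernstein argument gives the isomorphism.
\end{proof}

We now define $\PP$. Note that $\operatorname{cf}\lambda>\kappa$. Let $(K_i)_{i<\lambda}$ list the subsets of $\lambda$ of size $\leq\kappa$, each occurring unboundedly often. Define the \emph{memory} of $i$ recursively by
\[
m(i)=(K_i\cap i)\cup\bigcup_{j\in K_i\cap i}m(j).
\]
Call $J\subseteq\lambda$ \emph{saturated} if $m(j)\subseteq J$ for all $j\in J$. Each $m(i)$ is a saturated subset of $i$ of size $\leq\kappa$, and every subset of $\lambda$ of size $\leq\kappa$ is contained in some $m(i)$.

Conditions will be sets of formal statements $\Out(i,\xi,s)$ and $\In(i,\xi,\gamma)$, where $i<\lambda$, $\xi<\kappa$, $s\in\seqs$ and $\gamma<\theta$. We call $i$ the \emph{index} of the statement. Two statements $\Out(i,\xi,s)$ and $\In(i,\xi,\gamma)$ with the same $i$ and $\xi$ form a \emph{matching pair}. By recursion on $i$, we will choose $\PP_{m(i)}$-names $\dot x_{i,\gamma}$, for $\gamma<\theta$, for elements of $\kk$.

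\begin{defn}
For saturated $J$, let $\PP_J$ consist of the sets $p$ of fewer than $\kappa$ statements with indices in $J$ which have the following property. For each matching pair $\Out(i,\xi,s),\In(i,\xi,\gamma)$ in $p$, there is $q\subseteq p$ such that
\[
q\in\PP_{m(i)}\quad\text{and}\quad q\Vdash_{\PP_{m(i)}}s\not\subseteq\dot x_{i,\gamma}.
\]
The order is reverse inclusion. Let $\PP=\PP_\lambda$.
\end{defn}

The forcing $\PP_{m(i)}$ involves only names with indices below $i$, so the recursion makes sense. We write $p\res J$ for the set of statements in $p$ with index in $J$. The following lemma holds however the names are chosen.

\begin{lem}\label{lem:forcing}
Let $J$ be saturated.
\begin{enumerate}
\item $\PP_J$ is ${<}\kappa$-closed and $\kappa^+$-cc.
\item If $p\in\PP$, then $p\res J\in\PP_J$. If $q\in\PP_J$ extends $p\res J$, then $p\cup q\in\PP$. Hence $\PP_J$ is a complete suborder of $\PP$.
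\item If $G$ is $\PP$-generic and $G_J=G\cap\PP_J$, then $V[G]$ is an extension of $V[G_J]$ by a ${<}\kappa$-closed forcing.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition, a union of fewer than $\kappa$ conditions is a condition, provided that each matching pair in the union lies in one of them.

(a) The observation applies to descending sequences of length $<\kappa$. Given $\kappa^+$ conditions, the $\Delta$-system lemma lets us assume that their sets of indices form a $\Delta$-system with root $D$. There are only $\kappa$ possibilities for the set of $\Out$ statements with index in $D$, so two of the conditions, $p$ and $q$, agree on this set. Every matching pair in $p\cup q$ then lies in $p$ or in $q$.

(b) The first assertion holds because $J$ is saturated. For the second, a matching pair in $p\cup q$ lies in $q$ if its index is in $J$, and lies in $p$ otherwise.

(c) By (b), the quotient forcing is $\{p\in\PP\mid p\res J\in G_J\}$. By (a), a descending sequence $(p_\alpha)$ of length $<\kappa$ in the quotient belongs to $V$, and its union $p$ is a condition. Now $p\res J$ is the greatest lower bound of the conditions $p_\alpha\res J\in G_J$, so it lies in $G_J$ by genericity.
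\end{proof}

In particular, these forcings preserve cardinals and add no sequences of length $<\kappa$. Since $|\PP_{m(i)}|\leq\theta$ and $\theta^\kappa=\theta$, we have $2^\kappa=\theta$ in $V[G_{m(i)}]$.

To choose the names at stage $i$, work in $V[G_{m(i)}]$. For each pair of trees $T,T'\subseteq\seqs$ with $|[T]|=|[T']|$, fix a bijection $h\colon[T]\to[T']$. Let $\mathcal A_i$ consist of the sets $h^{-1}[N_s]$ and $h[N_s\cap[T]]$, for all these $h$ and all $s\in\seqs$, together with one subset of $\kk$ of each cardinality $\leq\theta$. Then $|\mathcal A_i|\leq\theta=|\kk|$. Identify $\kk\times\kk$ with $\kk$ by interleaving. We can find a single nonempty set $A_i\subseteq\kk$ which has every member of $\mathcal A_i$ as a vertical section. Let $(\dot x_{i,\gamma})_{\gamma<\theta}$ be names which are forced to enumerate such a set $A_i$, possibly with repetitions. This completes the definition of $\PP$.

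\begin{lem}\label{lem:fsigma}
In $V[G]$, each $A_i$ is an $F_\sigma$ subset of $\kk$. Hence so is every member of $\mathcal A_i$.
\end{lem}

\begin{proof}
For $\xi<\kappa$, consider the closed set
\[
C_\xi=\kk\smallsetminus\bigcup\Bigl\{N_s\Bigm|\Out(i,\xi,s)\in\bigcup G\Bigr\}.
\]
We show that $A_i=\bigcup_\xi C_\xi$. Given a condition $p$ and $\gamma<\theta$, choose $\xi$ which is not mentioned in $p$. Then $p\cup\{\In(i,\xi,\gamma)\}$ is a condition, and it forces $\dot x_{i,\gamma}\in C_\xi$. By density, $A_i\subseteq\bigcup_\xi C_\xi$.

Conversely, fix $\xi$, and suppose that $p_0$ forces $\dot y\in\kk\smallsetminus A_i$. We construct conditions $p_0\subseteq p_1\subseteq\cdots$ and sequences $s_1\subseteq s_2\subseteq\cdots$ in $\seqs$ such that $p_{n+1}$ forces
\[
s_{n+1}\subseteq\dot y,\quad\text{and}\quad s_{n+1}\not\subseteq\dot x_{i,\gamma}\ \text{ whenever }\In(i,\xi,\gamma)\in p_n.
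\]
This is possible because fewer than $\kappa$ values of $\gamma$ are involved. Hence $p_n$ forces that some initial segment of $\dot y$ separates it from all of these points, and by closure we can decide such a segment.

Let $q=\bigcup_np_n$ and $s=\bigcup_ns_n$. Whenever $\In(i,\xi,\gamma)\in q$, the condition $q$ forces $s\not\subseteq\dot x_{i,\gamma}$. Since $\dot x_{i,\gamma}$ is a $\PP_{m(i)}$-name, Lemma~\ref{lem:forcing}(b) shows that $q\res m(i)$ already forces this in $\PP_{m(i)}$. Therefore $q\cup\{\Out(i,\xi,s)\}$ is a condition, and it forces $\dot y\notin C_\xi$. By density, $C_\xi\subseteq A_i$.

The last assertion follows since sections of $F_\sigma$ sets are $F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kuratowski}]
Since $|\PP|=\lambda=\lambda^\kappa$ and $\PP$ is $\kappa^+$-cc, we have $2^\kappa\leq\lambda$ in $V[G]$. For the reverse inequality, we check that the sets $\{\xi\mid\Out(i,\xi,\emptyset)\in\bigcup G\}$, for $i<\lambda$, are distinct. Given $i\neq j$ and a condition $p$, choose $\xi$ not mentioned in $p$, and add the statements $\Out(i,\xi,\emptyset)$ and $\In(j,\xi,0)$. The result is a condition, and no extension of it contains $\Out(j,\xi,\emptyset)$. This proves (a).

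For the remaining parts, Fact~\ref{fact:ams}(b) allows us to consider only closed subsets of $\kk$. Let $T,T'\subseteq\seqs$ be trees in $V[G]$. By the chain condition they have names which involve at most $\kappa$ indices, so both belong to some $V[G_{m(i)}]$. By Lemmas~\ref{lem:silver} and~\ref{lem:forcing}(c), each of $[T]$ and $[T']$ satisfies one of two alternatives in $V[G]$. Either it is $\kappa$-Borel isomorphic to $\kk$ and has size $\lambda$, or it is contained in $V[G_{m(i)}]$ and has size $\leq\theta$. Moreover, by Lemma~\ref{lem:fsigma} there are $\kappa$-Borel sets of every cardinality $\leq\theta$. This proves (b).

Now suppose that $|[T]|=|[T']|$. If the common value is $\lambda$, then both sets are isomorphic to $\kk$. Otherwise both sets are the same as in $V[G_{m(i)}]$, and they have equal cardinality there because cardinals are preserved. So a bijection $h\colon[T]\to[T']$ was fixed at stage $i$. By Lemma~\ref{lem:fsigma}, the images and preimages of basic open sets under $h$ are $F_\sigma$ in $V[G]$. Hence $h$ is a $\kappa$-Borel isomorphism. This proves (c).
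\end{proof}

The value $2^\kappa=\kappa^+$ cannot in general be included without large cardinals. At this value, (c) says that every closed set of size $>\kappa$ is $\kappa$-Borel isomorphic to $\kk$, and so has a perfect subset (see \cite{chapman}). For $\kappa=\omega_1$ this rules out Kurepa trees, and by a theorem of Solovay $\omega_2$ is then inaccessible in the constructible universe (see \cite{jech}).

We close by considering the number of $\kappa$-Borel isomorphism types of strong $\kappa$-Choquet spaces of size $>\kappa$. This number is at most $2^\kappa$, and it equals $1$ in the model of \cite[Corollary~3.7(b)]{cs}. The next result realizes every other value when $2^\kappa$ is regular.

\begin{cor}\label{cor:number}
Assume GCH. Let $\lambda>\kappa$ be regular, and let $\nu$ be a cardinal with $2\leq\nu\leq\lambda$. Then there is a ${<}\kappa$-closed forcing extension, preserving all cardinals $\leq\lambda$, in which $2^\kappa=\lambda$ and there are exactly $\nu$ many $\kappa$-Borel isomorphism types of strong $\kappa$-Choquet spaces of size $>\kappa$.
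\end{cor}

\begin{proof}
Let $\theta=\kappa^{+(\nu-1)}$ if $\nu$ is finite, and $\theta=\kappa^{+(\nu+1)}$ otherwise, where $\nu+1$ is the ordinal successor. Fix a regular cardinal $\Lambda$ above $\theta$ and $\lambda$. After adding $\theta$ Cohen subsets of $\kappa$, we have $2^\kappa=\theta$ and $\Lambda^\kappa=\Lambda$. Now apply Theorem~\ref{thm:kuratowski} with $\Lambda$. In the resulting model, the types of size $>\kappa$ correspond to $\Lambda$ and the cardinals in the interval $(\kappa,\theta]$. So there are exactly $\nu$ of them.

Finally, force with $\Col(\lambda,\Lambda)$. This forcing is ${<}\lambda$-closed, so it preserves cardinals $\leq\lambda$ and adds no sequences of length $\kappa$. It makes $2^\kappa=|\Lambda|=\lambda$. Trees, their branches, and $\kappa$-Borel maps between closed subsets of $\kk$ are all coded by subsets of $\kappa$, so none of them change. Neither does the property of having more than $\kappa$ branches. By Fact~\ref{fact:ams}(b), there are still exactly $\nu$ types.
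\end{proof}

For example, it is consistent relative to ZFC that $2^\kappa=\kappa^+$ and there are exactly two, exactly three, or exactly $\aleph_0$ such types. The final collapse requires $\lambda$ to be regular, so the argument does not give every value of $\nu$ when $2^\kappa$ is singular.

\begin{question}
Does Corollary~\ref{cor:number} hold for all singular $\lambda$ of cofinality $>\kappa$?
\end{question}

\end{document}
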